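# A short proof of the local index theorem for complex manifolds with a $\mathbb C^*$-action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local index theorem of Cheng, Hsiao and Tsai for open complex manifolds with a $\mathbb C^*$-action, including the terms on the singular strata. One Duhamel formula, read in trace norm, replaces the transversal Sobolev theory and the construction of the transversal heat kernel. The singular terms then come from cyclicity of the trace. We also correct the choice of Todd form in the local statement for non-Kähler metrics.

## 1. Known results and what is new

Let $\Sigma$ be a complex manifold with a proper, locally free, cocompact holomorphic $\mathbb C^*$-action. Cheng, Hsiao and Tsai [CHT, Theorem 1.1] proved two statements, following their work on CR manifolds [CHT1, CHT2].

- **(i)** The supertrace of an explicit approximate heat kernel converges to a smooth density plus delta terms on the fixed sets.
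- **(ii)** The integral of this limit is the Euler characteristic of the weight-$m$ Dolbeault complex.

Their proof occupies [CHT, §§2–8]. It builds modified Sobolev spaces with their own Rellich, Gårding and regularity theorems, and finds an integral formula for the projection onto weight $m$. It then constructs the heat kernel by successive approximation and treats small and large rotation angles separately.

The other known route passes to the orbifold $\Sigma/\mathbb C^*$, where (ii) becomes Kawasaki's theorem [Ka]; see also [At]. Heat kernel treatments of orbifolds are in [Du, Ch. 14], [Ma] and [MM, §5.4]. This route needs elliptic theory and a heat kernel on orbifolds, localised by a parametrix construction or by finite propagation speed. To get (i) one must still compare that kernel with the kernel of [CHT].

Both heat kernel routes end by applying the classical local equivariant index theorem for closed manifolds. So does ours, and it is the only index theorem we use. The work lies in reaching it from $\Sigma$, where the space is noncompact, the operator is not elliptic and the action is not free.

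**The new proof** does this with two facts about the restriction $r$ of sections to a hypersurface transverse to the orbits.

1. The map $r$ intertwines the Dirac operators. By Duhamel's formula it then intertwines the heat operators up to $O(t^\infty)$ *in trace norm*. This estimate does not involve the isotropy. It gives at once the accuracy of the approximate kernel, the discreteness of the spectrum and the reduction to a closed manifold.
2. On a slice with stabiliser $\Gamma$ we have $rr^*=\sum_{g\in\Gamma}g$. Cyclicity of the trace then produces every singular term.

The heat kernel of $\Sigma$ or of its quotient is never constructed or estimated pointwise. We need no orbifold analysis, global Sobolev theory, iteration or wave equation, and no result of [CHT].

The individual tools are classical. Localising heat traces by Duhamel's principle is folklore; see [Le] for a general version. The map $r^*$ is a Poincaré series, and Lemma 1 is the usual slice argument with H. Cartan's linearisation.

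## 2. Statement

### Forms on a Hermitian manifold

Let $Y$ be a Hermitian manifold and $W$ a Hermitian holomorphic bundle on it. Let $D_Y$ be the spin$^c$ Dirac operator on $\Lambda^{0,\bullet}T^*Y\otimes W$, formed from the Levi-Civita connection and the Chern connections of $\det T^{1,0}Y$ and $W$. We normalise it so that $D_Y-\bar\partial-\bar\partial^*$ has order zero [MM, §1.4].

Let $g$ be a holomorphic isometry of $(Y,W)$ of finite order, and let $N$ be the normal bundle of $Y^g$. On $Y^g$ put $\operatorname{ch}_g(W)=\operatorname{tr}(g\,e^{\frac i{2\pi}R^W})$ and
$$
\mathcal T_g=\frac{\hat A(Y^g)\,e^{c_1(Y)/2}}{\det_{\mathbb C}(1-g^{-1}|_N)}\;
{\det}_{\mathbb R}^{1/2}\!\left(\frac{1-g|_N}{1-g\,e^{\frac i{2\pi}R^N}}\right).\tag{1}
$$
Here $\hat A$ and $R^N$ come from the Levi-Civita connection, $c_1(Y)$ is the Chern form of $\det T^{1,0}Y$, and the square root has constant term 1.

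If the Chern connection is used throughout, (1) becomes, root by root,
$$
\operatorname{Td}_g=\frac{\operatorname{Td}(Y^g)}{\det_{\mathbb C}\big(1-g^{-1}e^{-\frac i{2\pi}R^N}\big)}.
$$
In particular $\mathcal T_g=\operatorname{Td}_g$ when $Y$ is Kähler.

### The setting

Let $\mathbb C^*$ act holomorphically on a complex $n$-manifold $\Sigma$, with finite stabilisers and compact quotient. Assume that the action is proper, that is, $(\lambda,x)\mapsto(\lambda x,x)$ is a proper map. Let $E$ be an equivariant holomorphic bundle with invariant metric $h_E$, and fix $m\in\mathbb Z$.

Let $L\subset T^{1,0}\Sigma$ be the line bundle tangent to the orbits. Put $Q=T^{1,0}\Sigma/L$ and $\mathcal E=\Lambda^\bullet\bar Q^*\otimes E$, graded by parity. The weight-$m$ complex is
$$
\Omega=\{u\in C^\infty(\Sigma,\mathcal E):u(\lambda x)=\lambda^m\lambda_*u(x)\},
$$
with differential $\bar\partial$ and cohomology $H^q_m$.

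The metric data are as follows.

- An invariant Hermitian metric on $Q$, with fundamental form $\omega_Q$.
- A smooth function $l>0$ with $l(\lambda x)=|\lambda|^2l(x)$. It is the squared length of the generating vector field for a metric on $L$, and $c_1(L)=-\frac i{2\pi}\partial\bar\partial\log l$.
- A form $\nu=\kappa(l)\frac i{2\pi}\partial\log l\wedge\bar\partial\log l$, where $\kappa>0$ is smooth and $\int_0^\infty\kappa(s)\,ds/s=1$. Its pullback by $\lambda\mapsto\lambda x$ is a rotation-invariant probability measure $\nu_x$ on $\mathbb C^*$.

Give $\Sigma$ the metric with fundamental form $\omega_Q+l^{-m}\nu$. The metric $G_{a,m}$ of [CHT] is of this type, with $\nu=d\hat v_m$. Indeed, its vertical part is patched from the forms
$$
\partial\bar\partial l^b-b\,l^b\,\partial\bar\partial\log l=b^2l^b\,\partial\log l\wedge\bar\partial\log l,\qquad b=1,\,-2a.
$$
Let $\mathcal H$ be the closure of $\Omega$ in $L^2(\Sigma,\mathcal E)$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$.

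A *transversal* is a locally closed complex hypersurface $V\subset\Sigma$ transverse to the orbits. It carries the metric of $T^{1,0}V=Q|_V$. Let $D_V$ be its Dirac operator twisted by $(E|_V,l^{-m}h_E)$.

Sliding along orbits, $z\mapsto\lambda(z)z$ with $\lambda$ holomorphic, gives local holomorphic isometries between transversals. Hence the forms $\mathcal T_g$ and $\operatorname{Td}_g$ of the $g$-invariant transversals glue to basic (invariant and horizontal) forms on the fixed set $\Sigma^g$. Define the function $F_g$ on $\Sigma^g$ by
$$
F_g\,l^m\,dv_{\Sigma^g}=\big[\mathcal T_g\operatorname{ch}_g(E)\,e^{-mc_1(L)}\wedge\nu\big]_{\rm top}.
$$

### The approximate heat kernel

As in [CHT], choose the following data.

- Finitely many charts $x=wz$, with $z$ in a transversal $V_j$, $w\in\mathbb C^*$ and $|\arg w|<\varepsilon_j$.
- A partition of unity $\varphi_j(z,\arg w)$, compactly supported in these variables.
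- Real functions $\tau_j\in C_c^\infty(V_j)$ equal to 1 near the $z$-projection of $\operatorname{supp}\varphi_j$.
- Functions $\sigma_j\in C_c^\infty(-\varepsilon_j,\varepsilon_j)$ with integral $2\pi$.

Let $K^j_t$ be the Dirichlet heat kernel of $D_{V_j}^2$. In each chart identify the fibres of $\mathcal E$ by the action. For $x=wz$ and $y=\eta\zeta$ put
$$
H^j_t(x,y)=\varphi_j(x)\,w^mK^j_t(z,\zeta)\,\eta^{-m}\tau_j(\zeta)\,\sigma_j(\arg\eta)\,l(y)^m,
\qquad P_t=\sum_jH^j_t\,\Pi .
$$
Kernels on $\Sigma$ are taken with respect to $dv_\Sigma$.

**Theorem.** *Only finitely many $\Sigma^g$ are nonempty, and the following hold.*

**(i)** *The operator $P_t$ has a smooth kernel, and as distributions on $\Sigma$,*
$$
\lim_{t\to0}\operatorname{str}P_t(x,x)=\sum_g g^mF_g\,l^m\delta_{\Sigma^g}
=l^mF_1+\sum_{g\ne1}g^{-m}\,\overline{F_g}\;l^m\delta_{\Sigma^g}.
$$

**(ii)** *The spaces $H^q_m$ are finite-dimensional, and*
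$$
\sum_q(-1)^q\dim H^q_m=\int_\Sigma l^mF_1\,dv_\Sigma+\sum_{g\neq1} g^m\int_{\Sigma^g}F_g\,l^m\,dv_{\Sigma^g}.
$$
*Each integral is unchanged if $\mathcal T_g$ is replaced by $\operatorname{Td}_g$.*

This is [CHT, Theorem 1.1], without its assumptions that $m\ge0$ and that the action is effective. In that paper's notation, $P_t=P^0_{m,t}$, $l^mF_1=HRR_m$ and $F_g=\mathcal F_{g,m}$. The last of these is defined there as the density of fact (A) below, written in the symbol notation of [BGV].

**One correction is necessary.** In (i), the Todd form in $HRR_m$ must be read as $\mathcal T_1=\hat A\,e^{c_1/2}$, whereas [CHT] defines it by the Chern connection. The two agree if $\omega_Q$ is closed. Otherwise (i) can be false with the Chern connection, as §5 shows. Part (ii) holds under both readings for every metric.

## 3. Quoted facts

Besides the spectral theorem, basic Fredholm theory, interior elliptic regularity and Chern–Weil theory, we use three facts about ordinary manifolds.

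**(A) The local equivariant index theorem** [BGV, Theorems 4.1, 6.11 and 6.16]. *Let $Y,W,g$ be as in §2, with $Y$ closed and $(gv)(y)=g_*v(g^{-1}y)$. For $f\in C^\infty(Y)$,*
$$
\lim_{t\to0}\operatorname{Str}\big(f\,g\,e^{-tD_Y^2}\big)=\int_{Y^g}f\,\mathcal T_g\operatorname{ch}_g(W).
$$

These are the same theorems that are quoted in [CHT, §8]. They are stated in [BGV] for any Clifford module. For ours, the twisting curvature is $\frac12R^{\det T^{1,0}Y}+R^W$, and the constant term of the normal factor is
$$
\frac{\operatorname{str}(g|_{\Lambda\bar N^*})}{\det_{\mathbb R}(1-g|_N)}=\frac1{\det_{\mathbb C}(1-g^{-1}|_N)}.
$$
This gives the form (1).

**(B) Off-diagonal decay.** Call $K_t$ a *local heat operator* for $V$ if it is the Dirichlet heat operator of $D_V^2$, or if it is $e^{-tD_Y^2}$ for a closed $Y$ containing $V$, with its bundle and metrics, as an open subset. *The kernel of $K_t$ is smooth for $t>0$. On compact sets off the diagonal it is $O(t^\infty)$ with all derivatives. For $v\in C_c^\infty$, the section $K_tv$ is smooth up to $t=0$.*

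(The kernel, extended by zero to $t<0$, solves a heat equation in $(t,z,\zeta)$ away from $\{t=0,\ z=\zeta\}$. It is therefore smooth there by hypoellipticity, which gives the decay.)

**(C) Smooth kernels.** *An operator whose kernel is smooth and supported in a fixed compact set is trace class. Its trace norm $\|\cdot\|_1$ is bounded by a constant times a $C^k$ norm of the kernel, and its trace is the integral over the diagonal.*

## 4. Proof of the theorem

### Step 1. Absorbing the weight

Let $W$ be the bundle $E$ with metric $l^{-m}h_E$ and action $\lambda\star e=\lambda^m\lambda_*e$. Change the metric and action on $\mathcal E$ in the same way, and use the measure
$$
d\mu=l^m\,dv_\Sigma=\frac{\omega_Q^{n-1}}{(n-1)!}\wedge\nu .
$$
The $L^2$ norm is unchanged, the action $\star$ is isometric on fibres, and $\Omega$ is the space of smooth invariant sections. Put
$$
\alpha_g=\mathcal T_g\operatorname{ch}_g(W)=g^m\,\mathcal T_g\operatorname{ch}_g(E)\,e^{-mc_1(L)}.
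$$
The distribution $g^mF_gl^m\delta_{\Sigma^g}$ is then $f\mapsto\int_{\Sigma^g}f\alpha_g\wedge\nu$.

For a transversal $V$, the map $\Phi:\mathbb C^*\times V\to\Sigma$, $\Phi(\lambda,z)=\lambda z$, is a local biholomorphism. It pulls $d\mu$ back to $d\nu_z(\lambda)\,dv_V(z)$. Hence, for $a$ nonnegative or integrable,
$$
\int_V\int_{\mathbb C^*}a(\lambda,z)\,d\nu_z(\lambda)\,dv_V(z)=\int_\Sigma\ \sum_{\lambda z=x}a(\lambda,z)\,d\mu(x).\tag{2}
$$

### Step 2. Slices

**Lemma 1.** *Every point $x_0$, with stabiliser $\Gamma$, lies on a $\Gamma$-invariant transversal $V$ with these properties.*

(a) *$\lambda V\cap V=\emptyset$ for $\lambda\notin\Gamma$.*

(b) *The pair $(V,W|_V)$, with its metrics and $\Gamma$-action, is an open subset of a closed Hermitian $\Gamma$-manifold $Y$ with an equivariant Hermitian holomorphic bundle.*

*Proof.* Averaging a chart over $\Gamma$ gives holomorphic coordinates centred at $x_0$ in which $\Gamma$ acts unitarily. Let $V$ be a small ball in the hyperplane $\mathbb C^{n-1}$ orthogonal to the invariant line $L_{x_0}$.

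Suppose (a) fails for every radius. Then $\lambda_iz_i=z_i'$ with $z_i,z_i'\to x_0$ in $V$ and $\lambda_i\notin\Gamma$. By properness we may assume $\lambda_i\to g\in\Gamma$. Now $\Phi(g^{-1}\lambda_i,z_i)=\Phi(1,g^{-1}z_i')$, and $\Phi$ is injective near $(1,x_0)$. So $\lambda_i=g$ for large $i$, a contradiction.

Averaging a holomorphic trivialisation gives $W|_V\cong V\times W_{x_0}$ equivariantly, after shrinking $V$. Take $Y=\mathbb P^{n-1}\supset\mathbb C^{n-1}$ with the bundle $Y\times W_{x_0}$. Halve the radius of $V$, extend both metrics to $Y$ by a cutoff, and average them over $\Gamma$. ∎

Call such a $V$ a *slice*. By (a), $\Phi$ is $|\Gamma|$-to-one onto the open set $\mathbb C^*V$. This set meets $\Sigma^g$ in $\mathbb C^*V^g$ if $g\in\Gamma$, and misses $\Sigma^g$ otherwise.

Say that a function or section is *carried by $V$* if it is supported in $\mathbb C^*C$ for some compact $C\subset V$. Such sets are closed, by properness. Since the quotient is compact, invariant bump functions on finitely many slices $S_k$, with groups $\Gamma_k$, give an invariant partition of unity $\chi_k$, with $\chi_k$ carried by $S_k$. In particular $\mu(\Sigma)<\infty$, so $\Omega\subset L^2$, and only finitely many $\Sigma^g$ are nonempty.

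A *test function* will mean a real smooth function on $\Sigma$ that is either compactly supported or invariant. If a test function $f$ is carried by a slice $V$, then
$$
\tilde f(z)=\int_{\mathbb C^*} f(\lambda z)\,d\nu_z(\lambda)
$$
lies in $C_c^\infty(V)$. For $g\in\Gamma$ and a basic form $\beta$ on $\Sigma^g$, pulling back to $\mathbb C^*\times V^g$ gives
$$
\int_{V^g}\tilde f\,\beta=|\Gamma|\int_{\Sigma^g}f\,\beta\wedge\nu.\tag{3}
$$

### Step 3. Restriction and its adjoint

Let $V$ be a transversal. For $u\in\Omega$ and $v\in C_c^\infty(V,\mathcal E)$ put
$$
ru=u|_V,\qquad (r^*v)(x)=\sum_{\lambda z=x}\lambda\star v(z).
$$

**Lemma 2.**

(a) *We have $r^*v\in\Omega$ and $\langle ru,v\rangle=\langle u,r^*v\rangle$. For real $\psi\in C_c^\infty(V)$, the map $\psi r$ extends to a bounded operator $\mathcal H\to L^2(V)$ with adjoint $r^*\psi$.*

(b) *If $V$ is a slice, then $r$ is bounded. For every test function $f$ carried by $V$,*
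$$
rr^*=\sum_{g\in\Gamma}g,\qquad \Pi f|_{\mathcal H}=|\Gamma|^{-1}\,r^*\tilde f\,r.\tag{4}
$$

(c) *There is a symmetric operator $D$ on $\Omega$ with $rD=D_Vr$ and $Dr^*=r^*D_V$ for every transversal. The operator $\bar\partial$ has a formal adjoint $\bar\partial^*$ on $\Omega$, and $B=\bar\partial+\bar\partial^*$ satisfies the same relations with its counterpart $B_V$. The difference $D-B$ is bounded.*

*Proof.* (a) For compact $C\subset V$, the map $\Phi$ is proper and locally injective on $\mathbb C^*\times C$. So the number of preimages there is bounded over compact subsets of $\Sigma$. By invariance and cocompactness it is bounded over all of $\Sigma$. The sum defining $r^*v$ is thus locally finite, smooth and invariant.

Apply (2) to $a=\langle u(z),v(z)\rangle=\langle u(\lambda z),\lambda\star v(z)\rangle$ to get the adjoint relation. Apply it to $a=|\psi(z)u(z)|^2$ to get boundedness.

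(b) By Lemma 1(a), $(r^*v)(z)=\sum_{g\in\Gamma}g\star v(g^{-1}z)$ for $z\in V$. Formula (2) with $a=|u(z)|^2$ gives $\|ru\|^2\le|\Gamma|\,\|u\|^2$. With $a=f(\lambda z)\langle u(z),u'(z)\rangle$ it gives $\langle\tilde fru,ru'\rangle=|\Gamma|\langle fu,u'\rangle$.

(c) A sliding map between transversals is covered by the holomorphic isometry $\lambda(z)\star$ of $W$, which matches the restrictions of $u\in\Omega$. So the sections $D_Vru$ are the restrictions of a single section $Du\in\Omega$. The same holds for $\bar\partial^*$, and $\bar\partial$ commutes with restriction.

If $u$ is carried by a slice, then $\langle u,u'\rangle=|\Gamma|^{-1}\langle ru,ru'\rangle$ by (2). Using the partition $\chi_k$, the adjoint relations on slices therefore pass to $\Omega$. Taking adjoints in $rD=D_Vr$ gives $Dr^*=r^*D_V$, and likewise for $B$. Finally, $D-B$ is an invariant bundle endomorphism, so it is bounded. ∎

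Let $\rho_k$ be the restriction to $S_k$. Summing (4) over $f=\chi_k$ gives
$$
1_{\mathcal H}=\sum_k|\Gamma_k|^{-1}\rho_k^*\,\chi_k\,\rho_k.\tag{5}
$$

### Step 4. The Duhamel estimate

Let $\Delta\ge0$ be the Friedrichs extension of $D^2|_\Omega$ in $\mathcal H$. The spectral theorem defines the contraction semigroup $e^{-t\Delta}$, which preserves parity.

**Lemma 3.** *Let $V$ be any transversal with a local heat operator $K_t$. Let $\psi,\tau\in C_c^\infty(V)$ be real, with $\tau=1$ near $\operatorname{supp}\psi$. Then $\psi re^{-t\Delta}$ is trace class for $t>0$, and*
$$
\big\|\psi\,r\,e^{-t\Delta}-\psi K_t\tau\,r\big\|_1=O(t^\infty)\qquad(t\to0).
$$

*Proof.* For $v\in C_c^\infty(V,\mathcal E)$ put $u_s=r^*\tau K_s\psi v$. This is a $C^1$ path in $\mathcal H$ with values in $\Omega\subset\operatorname{Dom}\Delta$, and $u_0=r^*\psi v$. By Lemma 2(c),
$$
(\partial_s+\Delta)u_s=r^*R_sv,\qquad R_s=[D_V^2,\tau]K_s\psi .
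$$
Integrating $\frac d{ds}\big(e^{-(t-s)\Delta}u_s\big)$ over $[0,t]$ gives
$$
r^*\tau K_t\psi-e^{-t\Delta}r^*\psi=\int_0^te^{-(t-s)\Delta}\,r^*R_s\,ds .
$$

The coefficients of $[D_V^2,\tau]$ vanish near $\operatorname{supp}\psi$. By (B) and (C), $R_s$ is therefore continuous in trace norm and $\|R_s\|_1=O(s^\infty)$. Also $r^*$ is bounded on sections supported in $\operatorname{supp}\tau$. So the right side is trace class, with trace norm $O(t^\infty)$. The first term on the left is trace class by (C). Now take adjoints. ∎

By (5) and Lemma 3, $e^{-t\Delta}$ is trace class.

### Step 5. The local formula

We claim that, for every test function $f$,
$$
\lim_{t\to0}\operatorname{Str}\big(fe^{-t\Delta}\Pi\big)=\sum_g\int_{\Sigma^g}f\,\alpha_g\wedge\nu.\tag{6}
$$

Multiplying by $\chi_k$, we may assume that $f$ is carried by a slice $V$. Let $K_t=e^{-tD_Y^2}$, with $Y$ from Lemma 1. Choose a $\Gamma$-invariant real $\tau\in C_c^\infty(V)$ equal to 1 near $\operatorname{supp}\tilde f$. By (4), Lemma 3 and cyclicity,
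$$
\begin{aligned}
|\Gamma|\operatorname{Str}\big(fe^{-t\Delta}\Pi\big)
&=\operatorname{Str}\big(r^*\tilde f\,r\,e^{-t\Delta}\big)\\
&=\operatorname{Str}\big(\tilde fK_t\tau\,rr^*\big)+O(t^\infty)\\
&=\sum_{g\in\Gamma}\operatorname{Str}\big(\tilde f\,g\,K_t\big)+O(t^\infty).
\end{aligned}
$$
The last line uses that $g$ commutes with $K_t$ and $\tau$, and that $\tau\tilde f=\tilde f$. By (A) the limit is $\sum_{g\in\Gamma}\int_{V^g}\tilde f\alpha_g$. Formula (3) now gives (6).

### Step 6. Proof of (i)

Let $r_j$ be the restriction to $V_j$, and put
$$
(e_jv)(wz)=\varphi_j(wz)\;w\star v(z),
$$
extended by zero outside the chart. By (2), $e_j:L^2(V_j)\to L^2(\Sigma)$ is bounded. Also $\sum_je_jr_ju=u$ for $u\in\mathcal H$.

Choose a real $\psi_j\in C_c^\infty(V_j)$ with $e_j\psi_j=e_j$ and with $\tau_j=1$ near $\operatorname{supp}\psi_j$. In the chart, a section $u\in\mathcal H$ satisfies $\eta^{-m}u(\eta\zeta)=(r_ju)(\zeta)$. Moreover $\int\sigma_j(\arg\eta)\,d\nu_\zeta(\eta)=1$. Integrating out $\eta$ in the definition of $H_t^j$ therefore gives
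$$
P_t=\sum_je_j\,(\psi_jK^j_t\tau_jr_j)\,\Pi,
\qquad\text{while}\qquad
e^{-t\Delta}\Pi=\sum_je_j\,(\psi_jr_je^{-t\Delta})\,\Pi .
$$
Lemma 3 yields
$$
\|P_t-e^{-t\Delta}\Pi\|_1=O(t^\infty).\tag{7}
$$

The adjoint of $\tau_jr_j\Pi$ is $r_j^*\tau_j$, a locally finite sum of translates. So $P_t$ has a smooth kernel, because each $K_t^j$ does. By (C) and cyclicity, for $f\in C_c^\infty(\Sigma)$,
$$
\int_\Sigma f(x)\operatorname{str}P_t(x,x)\,dv_\Sigma=\operatorname{Str}(fP_t).
$$
Now (6) and (7) give the first equality in (i).

For real $f$ the left side of (6) is real, so the limiting distribution equals its complex conjugate. Since $F_1$ is real, this is the second equality.

### Step 7. Proof of (ii)

*Regularity.* Let $u\in\operatorname{Dom}\Delta$. Pairing with $r^*v$ and using Lemma 2(c) shows that $D_V^2ru=r\Delta u$ as distributions. Likewise $B_Vru=r\bar Bu$ for $u$ in the domain of the closure $\bar B$. The operators $D_V^2$ and $B_V$ are elliptic, and by (5) a section lies in $\Omega$ once all the $\rho_ku$ are smooth. Hence the eigenvectors of $\Delta$ lie in $\Omega$, and $\bar Bu\in\Omega$ implies $u\in\Omega$.

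*The McKean–Singer argument.* Since $e^{-t\Delta}$ is compact, $\Delta$ has discrete spectrum and finite-dimensional eigenspaces. They lie in $\Omega$, so $D$ preserves them. Thus the closure $\bar D$ is self-adjoint with compact resolvent. For a nonzero eigenvalue, $D$ maps the even part of the eigenspace isomorphically onto the odd part. Therefore
$$
\operatorname{Str}e^{-t\Delta}=\operatorname{ind}\bar D^+ .
$$
The operator $B-D$ is bounded, symmetric and odd. So $\bar B$ is also self-adjoint with compact resolvent. The perturbation is relatively compact, so $\operatorname{ind}\bar B^+=\operatorname{ind}\bar D^+$.

*Hodge decomposition.* We have $\mathcal H=\ker\bar B\oplus\operatorname{ran}\bar B$, and regularity gives $\Omega=\ker B\oplus B\Omega$. Since $\bar\partial^2=0$, the spaces $\bar\partial\Omega$ and $\bar\partial^*\Omega$ are orthogonal, and $\ker B=\ker\bar\partial\cap\ker\bar\partial^*$. So there is an orthogonal decomposition
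$$
\Omega=\ker B\oplus\bar\partial\Omega\oplus\bar\partial^*\Omega .
$$
Hence $H^q_m$ is isomorphic to the degree-$q$ part of the finite-dimensional space $\ker B$. It follows that
$$
\sum_q(-1)^q\dim H^q_m=\operatorname{ind}\bar B^+=\operatorname{Str}e^{-t\Delta}.
$$
Formula (6) with $f=1$ is now the index formula.

*Change of connection.* On a slice, the segment from the Levi-Civita connection to the Chern connection consists of $\Gamma$-invariant metric connections. It is preserved by sliding maps, so the Chern–Weil transgression forms glue. Thus $(\mathcal T_g-\operatorname{Td}_g)\operatorname{ch}_g(W)=d\beta$ for a basic form $\beta$ on $\Sigma^g$. By (3) and Stokes' theorem,
$$
\int_{\Sigma^g}d\beta\wedge\nu=\sum_{k:\,g\in\Gamma_k}|\Gamma_k|^{-1}\int_{S_k^g}d(\chi_k\beta)=0 .
$$
This completes the proof. ∎

## 5. Why (i) needs the form $\hat A\,e^{c_1/2}$

Local Riemann–Roch formulas are known to be sensitive to the Kähler condition; see [GNP] for the Dolbeault Laplacian. Here is an example for the present operator.

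Let $X=\mathbb C^2/(2\pi\mathbb Z[i])^2$ and $\Sigma=X\times\mathbb C^*$, with $m=0$ and $E$ trivial. Give $X$ the flat metric multiplied by $e^\phi$, where $\phi=\cos\operatorname{Re}z_1+\cos\operatorname{Re}z_2$. Put $\xi=-\frac i{2\pi}\partial\bar\partial\phi$, so that $\xi^2\not\equiv0$.

The metric is conformally flat, so its Pontryagin form vanishes and $\hat A=1$. The Chern curvature satisfies $\frac i{2\pi}R=\xi\cdot\mathrm{Id}$. In degree four,
$$
[\mathcal T_1]_4=[e^{\xi}]_4=\tfrac12\,\xi^2,\qquad
[\operatorname{Td}_1]_4=\Big[\Big(\frac{\xi}{1-e^{-\xi}}\Big)^2\Big]_4=\tfrac5{12}\,\xi^2 .
$$
By the theorem, $\operatorname{str}P_t(x,x)\,dv_\Sigma$ tends to $\frac12\xi^2\wedge\nu$. So (i) is false here with the Todd form of the Chern connection. The discrepancy $\frac1{12}\xi^2$ is exact, in agreement with (ii).
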